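\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}
\newcommand{\elem}{\epsilon}

\begin{document}

\sloppy
\title[Covering matroids with no $U_{a+1,b}$-minor]{The number of flats needed to cover a matroid with no $U_{a+1,b}$-minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell\ge 2$ be an integer and let $q$ be the largest prime power not exceeding $\ell$. We prove that a rank-$r$ matroid with no $U_{2,\ell+2}$-minor can be covered by $\lceil (q^r-1)/(q^k-1)\rceil$ flats of rank $k$ whenever $r-k$ exceeds an absolute constant, and for every $k$ when $r$ is large in terms of $\ell$. Projective geometries attain the bound. We also characterize the uniform matroids $U_{a+1,b}$ whose exclusion gives the corresponding exact bound. They include those of rank or corank $3$ and, for almost all $b$, all those with $1\le a\le b-3$.
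\end{abstract}

\maketitle

\section{Introduction}

Geelen and Nelson~\cite{gn} settled a conjecture of Kung~\cite{kung} with the following theorem.

\begin{theorem}\label{old}
Let $\ell\ge 2$ be an integer and let $q$ be the largest prime power not exceeding $\ell$. If $r$ is sufficiently large in terms of $\ell$, then every rank-$r$ matroid with no $U_{2,\ell+2}$-minor has at most $\frac{q^r-1}{q-1}$ points.
\end{theorem}

Let $\tau_k(M)$ be the least number of sets of rank at most $k$ needed to cover $E(M)$. Thus $\tau_1(M)$ is the number of points of $M$. We show that projective geometries maximize all of these covering numbers.

\begin{theorem}\label{lines}
There is an absolute constant $c$ with the following property. Let $\ell\ge 2$ be an integer, let $q$ be the largest prime power not exceeding $\ell$, and let $M$ be a rank-$r$ matroid with no $U_{2,\ell+2}$-minor. Then
\begin{equation}\label{bound}
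\tau_k(M)\le \left\lceil\frac{q^r-1}{q^k-1}\right\rceil
\end{equation}
for $1\le k\le r-c$. If $r$ is sufficiently large in terms of $\ell$, then \eqref{bound} holds for $1\le k\le r$.
\end{theorem}

For $M=\PG(r-1,q)$ equality holds for every $k$. The case $k=1$ is Theorem~\ref{old} with a threshold that does not depend on $\ell$; we do not estimate $c$. Nelson~\cite{flats} extended Theorem~\ref{old} in another way, by counting the flats of a fixed rank.

Covering numbers remain meaningful when we exclude a uniform matroid $U_{a+1,b}$ of higher rank, although the number of points is then unbounded; see Geelen~\cite{open}. Throughout, $a\ge 1$ and $b\ge a+3$. Let $q(a,b)$ be the largest prime power $q$ such that $U_{a+1,b}$ is not $\GF(q)$-representable. Note that $q(1,\ell+2)$ is the prime power in Theorem~\ref{old}. Building on~\cite{gn1}, Nelson~\cite{nelson} proved that rank-$r$ matroids with no $U_{a+1,b}$-minor satisfy $\tau_a(M)=O(q(a,b)^r)$. This determines the maximum up to a constant factor.

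Call $(a,b)$ {\em admissible} if, for $q=q(a,b)$, the matroid $U_{a+1,b}$ is represented by an $(a+1)\times b$ matrix over $\GF(q^2)$ whose first $a$ rows have entries in $\GF(q)$. These are precisely the pairs for which projective geometries are extremal.

\begin{theorem}\label{uniform}
Let $q=q(a,b)$. If $(a,b)$ is admissible, then there is an integer $c$ such that every rank-$r$ matroid $M$ with no $U_{a+1,b}$-minor satisfies \eqref{bound} for $a\le k\le r-c$. If $(a,b)$ is not admissible, then for every sufficiently large $r$ some such matroid violates \eqref{bound} with $k=a$.
\end{theorem}

\begin{theorem}\label{admissible}
The pair $(a,b)$ is admissible if $a\le 2$, if $b\le a+4$, or if there is a prime $p$ with $p+2\le b\le p+1+2\sqrt p$.
\end{theorem}

By a theorem of Selberg~\cite{selberg}, the last condition holds for all $b$ outside a set of density zero. Some restriction on $r-k$ is needed in Theorem~\ref{uniform}, even when $r$ is large; see the end of Section~\ref{adm}.

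We obtain the upper bounds from a structure theorem. A {\em $d$-representation} of $M$ over a field is a map from $E(M)$ to an $r(M)$-dimensional vector space over that field, under which any $d$ or fewer elements are independent if and only if their images are.

\begin{theorem}\label{structure}
Let $(a,b)$ be admissible and let $q=q(a,b)$. There is an integer $c$ such that, if $M$ is a rank-$r$ matroid with no $U_{a+1,b}$-minor and $\tau_k(M)\ge q^{r-k}$ for some $k$ with $a\le k\le r-c$, then $M$ has an $(r-c+1)$-representation over $\GF(q)$. When $a=1$, the integer $c$ can be chosen independently of $b$.
\end{theorem}

For large $k$ the hypothesis allows $M$ to be very sparse. We therefore coordinatize its contractions of bounded rank, which are dense, and then glue these coordinates together.

We have not been able to prove the following.

\begin{conjecture}
Every pair $(a,b)$ is admissible.
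\end{conjecture}

By Theorem~\ref{admissible}, this would follow from the conjectured inequality $p'-p\le 2\sqrt p$ for consecutive primes $p<p'$.

\section{Preliminaries}

Our terminology follows Oxley~\cite{oxley}. We write $\elem(M)$ for the number of points of $M$, and $[n]_t$ for $\frac{t^n-1}{t-1}$. The class of matroids with no $U_{a+1,b}$-minor is $\cU(a,b)$, and $\cU(\ell)=\cU(1,\ell+2)$. Sets $X$ and $Y$ are {\em skew} if $r(X\cup Y)=r(X)+r(Y)$. A {\em contraction} of $M$ is a matroid $M/C$, possibly with $C=\emptyset$. A matroid is {\em round} if it is not the union of two hyperplanes; contractions of round matroids are round. If $r_M(C)<k\le r(M)$, then adding $C$ to each set in a cover of $M/C$ gives
\begin{equation}\label{lift}
\tau_k(M)\le \tau_{k-r_M(C)}(M/C).
\end{equation}

We identify nonzero vectors with the projective points that they span. A {\em collineation} is a map of projective spaces induced by a semilinear bijection. Two representations, or two $d$-representations, are {\em equivalent} if a collineation takes one to the other. By the Fundamental Theorem of Projective Geometry, all $\GF(t)$-representations of $\PG(n-1,t)$ are equivalent when $n\ge 3$. If $\varphi$ maps $E(M)$ to a vector space $V$, then $\varphi/e$ denotes the induced map to $V/\langle\varphi(e)\rangle$. If $\varphi$ is a $d$-representation and $e$ is not a loop, then $\varphi/e$ is a $(d-1)$-representation of $M/e$.

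The first lemma is known; see Beutelspacher~\cite{beu}.

\begin{lemma}\label{pgcover}
For $1\le k\le r$ we have $\tau_k(\PG(r-1,q))=\big\lceil\frac{q^r-1}{q^k-1}\big\rceil$.
\end{lemma}

\begin{proof}
Counting points gives the lower bound. Let $j=r-k$; we may assume that $j>0$. If $j\ge k$, write the vector space as $\GF(q^j)\oplus W$, where $W$ is a $k$-dimensional subspace of $\GF(q^j)$. The $q^j$ subspaces $\{(\alpha w,w):w\in W\}$ cover every vector outside $\GF(q^j)\oplus 0$, and we finish by induction, since $\frac{q^r-1}{q^k-1}=q^j+\frac{q^j-1}{q^k-1}$. If $j<k$, then the required bound is $q^j+1$, which follows from \eqref{lift} and the case $k=j$.
\end{proof}

The two parts of the next theorem are due to Kung~\cite{kung} and to Geelen and Kabell~\cite{gkep} respectively.

\begin{theorem}\label{crude}
If $M\in\cU(\ell)$, then $\elem(M)\le [r(M)]_\ell$. If $M\in \cU(a,b)$ and $r(M)>a$, then $\tau_a(M)\le\binom{b-1}{a}^{r(M)-a}$.
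\end{theorem}

We find projective geometries using a theorem of Geelen and Nelson~\cite{gn1}.

\begin{theorem}\label{density}
For all $a,b$ and all positive integers $n,t$, there is an integer $f$ such that every $M\in\cU(a,b)$ with $r(M)>1$ and $\tau_a(M)\ge r(M)^ft^{r(M)}$ has a $\PG(n-1,t')$-minor for some prime power $t'>t$.
\end{theorem}

If $t'>q(a,b)$, then $\PG(a,t')$ contains $U_{a+1,b}$. So taking $t=q(a,b)-1$ gives the following.

\begin{corollary}\label{getpg}
Fix $a,b$ and let $q=q(a,b)$. For each $n$ there is a number $\lambda(n)\ge 2$ such that every $M\in\cU(a,b)$ with $\tau_a(M)\ge\lambda(n)(q-\frac12)^{r(M)}$ has a $\PG(n-1,q)$-minor.
\end{corollary}

The remaining three results are needed only for the last sentence of Theorem~\ref{lines}. An {\em $s$-element projection} of $G$ is a matroid $N/K$, where $N\setminus K=G$, $r(N)=r(G)$, and $K$ is an independent set of size $s$. The first result is the main theorem of~\cite{densest}, combined with the Growth Rate Theorem~\cite{gkw}.

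\begin{theorem}\label{projection}
Let $\cM\subseteq\cU(\ell)$ be a minor-closed class containing projective geometries of unbounded rank. There are a prime power $t$ and an integer $s\ge0$ such that, for all large $n$, each rank-$n$ member of $\cM$ with the greatest number of points is, up to simplification, an $s$-element projection of $\PG(n+s-1,t)$.
\end{theorem}

Part (i) of the second result is from~\cite{ggw}, and part (ii) follows from~\cite[Theorem 1.2]{spanning}.

\begin{theorem}\label{clique}
Let $\ell,n\ge 2$.
\begin{enumerate}[(i)]
\item Every round matroid in $\cU(\ell)$ of sufficiently large rank has an $M(K_n)$-minor.
\item There is an integer $D$ as follows. Suppose that $N\in\cU(\ell)$ has the cycle matroid of a complete graph as a spanning restriction, and has no rank-$n$ projective geometry as a minor. Then there are a matroid $N'$ on $E(N)$ and a common basis $B$ of $N$ and $N'$ such that $|r_N(X)-r_{N'}(X)|\le D$ for all $X$, and each element is spanned in $N'$ by at most two elements of $B$.
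\end{enumerate}
\end{theorem}

The third is a dual form of the theorem of Graham, Leeb and Rothschild~\cite{glr}.

\begin{theorem}\label{ramsey}
Fix $d$ and $t$, and colour the subspaces of a vector space over $\GF(t)$ of sufficiently large dimension with $d+1$ colours. There is a subspace $W$ of codimension $d$ such that the colour of a subspace containing $W$ depends only on its dimension.
\end{theorem}

\section{Flats of small rank}

In this section $(a,b)$ is admissible and $q=q(a,b)$. We show that small flats of a round matroid in $\cU(a,b)$ with a large projective geometry minor over $\GF(q)$ are representable. The plan is the one used for lines in~\cite{gn}; admissibility is what allows us to carry it out for $a>1$.

Fix $\omega\in\GF(q^2)-\GF(q)$. Write the columns of a matrix witnessing admissibility as $(v_i,\xi_i+\omega\eta_i)$, where $v_i\in\GF(q)^a$ and $\xi_i,\eta_i\in\GF(q)$, and let $w_i=(v_i,\xi_i,\eta_i)$. For $d\le a+1$, any $d$ of the vectors $w_1,\dots,w_b$ are independent, and any $d$ of $v_1,\dots,v_b$ span a space of dimension at least $d-1$.

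\begin{lemma}\label{spanningpg}
If $M\in\cU(a,b)$ has a spanning $\PG(n-1,q)$-restriction $R$, where $n\ge a+2$, then $\si(M)\cong R$.
\end{lemma}

\begin{proof}
Consider a counterexample with $n$ minimum, and let $e$ be a non-loop that is not parallel to any element of $R$. Since $R$ is modular, there is a unique minimal flat $F$ of $R$ that spans $e$, and $r(F)\ge 2$. If $n>a+2$, then we get a smaller counterexample by contracting a point of $R$, chosen outside $F$ unless $F=E(R)$. So $n=a+2$.

Choose coordinates for $R$ so that $F$ contains the line $L$ on which the first $a$ coordinates vanish. The span of any $a+1$ of the $w_i$ projects onto $\GF(q)^a$ with a one-dimensional kernel. Hence it does not contain $L$, and does not span $e$. So $w_1,\dots,w_b$ form a $U_{a+1,b}$-restriction of $M/e$, a contradiction.
\end{proof}

Thus, if $M\in\cU(a,b)$ has a $\PG(n-1,q)$-minor with $n\ge a+2$, then some contraction of $M$ simplifies to $\PG(n-1,q)$. Consequently
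\begin{equation}\label{survive}
\text{$M/S$ has a $\PG(n-d-1,q)$-minor whenever $r_M(S)\le d<n$.}
\end{equation}

\begin{lemma}\label{skew}
For all positive integers $h,n$ there is an integer $g=g(h,n)\ge n$ as follows. If $S$ is an independent set of size at most $h$ in $M\in\cU(a,b)$, and $M/S$ has a $\PG(g-1,q)$-minor, then there is a set $X$, skew to $S$, such that $M|X$ has a $\PG(n-1,q)$-minor.
\end{lemma}

\begin{proof}
It suffices to treat $S=\{e\}$. Indeed, for $S=S'\cup\{e\}$ we may apply that case in $M/S'$ to obtain a set $X'$, and then apply induction to $S'$ in $M|(X'\cup S')$.

Let $K=2^b$, let $\beta=q-\frac12$, and let $\mu=3K[a]_q\lambda(n)$. Choose $d\ge n$ with $[d]_q\ge\mu\beta^d$, and let $g=bd$. We may contract a set that is independent in $M/e$, since it can be added to $X$ afterwards. Deleting further elements, we may assume that $M/e$ is the projective geometry of a $bd$-dimensional space $V$ over $\GF(q)$. Let $X_1,\dots,X_b$ be rank-$d$ flats of $M/e$ whose union is spanning. Call $X_i$ {\em rich} if it contains an independent set $I_i$ of $M/e$ such that some line of $(M|(X_i\cup\{e\}))/I_i$ contains $e$ and more than $K$ other points.

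Suppose that some $X_i$ is not rich. We argue as in~\cite[Lemma 2.3]{gn}. Take a minimal non-empty $A\subseteq X_i$ with $|A|\ge\mu\beta^{s}$, where $s=r_{M/e}(A)$. Let $I\subseteq A$ be an independent set of $M/e$ of size $s-1$. By minimality, at least $\mu\beta^s(1-1/\beta)\ge\mu\beta^s/3$ elements of $A$ lie outside $\cl_M(I\cup\{e\})$. They lie in at most $K$ points of $M/I$, so one of these points contains a set $X\subseteq A$ with $|X|\ge [a]_q\lambda(n)\beta^s$. Now $X$ is skew to $e$, so $M|X=(M/e)|X$ is simple and $\GF(q)$-representable. Therefore $\tau_a(M|X)\ge\lambda(n)\beta^{r(X)}$, and Corollary~\ref{getpg} applies.

Suppose instead that every $X_i$ is rich. Let $L_i\subseteq X_i$ consist of one element from each point of the given line other than the point containing $e$, and pick $x_i\in L_i$. The set $I_1\cup\dots\cup I_b\cup\{x_1,\dots,x_b\}$ is independent in $M/e$. So there is a linear surjection $\pi:V\to\GF(q)^a$ that vanishes on each $I_i$ and takes $x_i$ to $v_i$. Extend $I_1\cup\dots\cup I_b$ to a basis $J$ of the kernel, and let $N=M/J$. Then $r(N)=a+1$ and $\pi$ represents $N/e$. If $v_i\ne0$, then $L_i$ still consists of more than $K$ distinct points on a line through $e$, and $\pi$ takes each to a nonzero multiple of $v_i$.

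At most one $v_i$ is zero. If there is one, we may assume that it is $v_1$, and we set $y_1=e$. For each other $i$ in turn, we choose $y_i\in L_i$ outside $\cl_N(Y)$ for every $Y\subseteq\{y_1,\dots,y_{i-1}\}$ with $|Y|\le a$. To see that this is possible, suppose that such a set $Y$ spans two elements of $L_i$. Then it spans $e$ and $x_i$, so $|Y|+1$ of the vectors $v_1,\dots,v_b$ span a space of dimension at most $|Y|-1$, which is false. Thus each of the fewer than $K$ sets $Y$ forbids at most one choice. Now $N|\{y_1,\dots,y_b\}\cong U_{a+1,b}$, a contradiction.
\end{proof}

\begin{lemma}\label{local}
For each $h\ge2$ there is an integer $n(h)\ge a+2$ such that, if $M\in\cU(a,b)$ is round and has a $\PG(n(h)-1,q)$-minor, then every flat of rank at most $h$ is $\GF(q)$-representable, and $\elem(M)\le[r(M)]_q$.
\end{lemma}

\begin{proof}
Let $n(h)=g(h,h+a+2)+h$, and let $F$ be a flat of rank at most $h$. By \eqref{survive} and Lemma~\ref{skew}, some contraction $N$ of $M$ has as restrictions both $M|F$ and a copy $R$ of $\PG(h+a+1,q)$. Choose $N$ of minimum rank. Then every element is spanned by $F$ or by $E(R)$. Since $N$ is round and $r(F)<r(R)$, the restriction $R$ is spanning. By Lemma~\ref{spanningpg}, $M|F$ is $\GF(q)$-representable.

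Now choose $C$ with $\si(M/C)\cong\PG(n(h)-1,q)$. For each $C'\subseteq C$, the first part shows that the lines of $M/C'$ have at most $q+1$ points. Hence $\elem(M/C')\le 1+q\elem(M/(C'\cup\{e\}))$ for each non-loop $e$ of $M/C'$, and the bound follows by induction.
\end{proof}

\section{Constructing coordinates}

We first pass from representations of small flats to a single $6$-representation.

\begin{lemma}\label{secant}
Let $t\ge3$ be a prime power and let $M$ be a rank-$m$ matroid with $\elem(M)\ge t^{m-1}$. Let $F$ be a flat of rank $s$, where $1\le s<m$, with $\elem(M|F)\le[s]_t$ and $\elem(M/F)<\frac32t^{m-s-1}$. Then there is a rank-$(s+1)$ flat $F'\supseteq F$ such that, in any $\GF(t)$-representation of $M|F'$, each point in the span of $F$ is collinear with two distinct points of $F'-F$.
\end{lemma}

\begin{proof}
More than $\frac12t^{m-1}$ points lie outside $F$, and fewer than $\frac12t^{m-s}$ flats of rank $s+1$ contain $F$. So one such flat $F'$ has more than $t^{s-1}$ points outside $F$. A point in a hyperplane of $\PG(s,t)$ lies on only $t^{s-1}$ lines that are not contained in that hyperplane.
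\end{proof}

The next proof uses the classical device of describing a missing point by two coplanar lines; see, for example, Kahn~\cite{kahn}.

\begin{lemma}\label{coordinates}
Let $t\ge3$ be a prime power, let $h\ge23$, and let $M$ be a matroid of rank $m\ge24$ with $\elem(M)\ge t^{m-1}$. Suppose that
\begin{enumerate}[(i)]
\item $\elem(M/F)<\frac32t^{m-r(F)-1}$ for every flat $F$ of rank at most $23$;
\item every flat of rank at most $2h$ is $\GF(t)$-representable; and
\item for every flat $F$ of rank $23$ there is a set $C$, skew to $F$, such that $r(F\cup C)\le h$ and $\cl_{M/C}(F)$ has $[23]_t$ points.
\end{enumerate}
Then $M$ has a $6$-representation over $\GF(t)$.
\end{lemma}

\begin{proof}
We may assume that $M$ is simple. Given a flat $F$ with $3\le r(F)\le23$, choose a rank-$23$ flat $F_0\supseteq F$ and a set $C$ for $F_0$ as in (iii), and let $F^+=\cl(F_0\cup C)$. Projecting a representation of $F^+$ from $C$ gives a representation of $\PG(22,t)$, and maps the span of $F_0$ isomorphically. Hence any two $\GF(t)$-representations of $F^+$ are equivalent on $F$. Call the representations of $F$ in this equivalence class {\em standard}. For two such flats $F$ and $G$, condition (ii) gives a representation of $\cl(F^+\cup G^+)$, and this is standard on both $F$ and $G$.

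A {\em name} is a pair of distinct coplanar lines of $M$. In a representation of a flat containing it, a name determines the point in which the spans of its two lines meet. For a set $Y$ of names contained in a flat of rank at most $23$, let $\rho(Y)$ be the rank of the points that they determine in a standard representation. By the previous paragraph, $\rho(Y)$ does not depend on the flat. It is defined whenever $|Y|\le7$.

Declare two names equivalent if together they have $\rho$-value $1$, and let $\Omega$ be the set of equivalence classes. Then $\rho$ is well defined on sets of at most six elements of $\Omega$. We identify $x\in E(M)$ with the class containing the names whose lines meet at $x$. So $\rho$ agrees with $r_M$ on sets of at most six elements of $E(M)$. A {\em line} of $\Omega$ is a set $\{\gamma:\rho(\{\alpha,\beta,\gamma\})=2\}$, where $\alpha,\beta\in\Omega$ are distinct.

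Any six elements of $\Omega$ have names in a flat $F$ of rank at most $18$. Apply Lemma~\ref{secant} twice to get $F\subset F'\subset F''$, and take a standard representation of $F''$. Each point in the span of $F$ lies in the span of a line of $F'$, and in the span of a line of $F''$ not contained in $F'$. So it has a name in $F''$. The classes of these names form a copy $\Omega_F$ of $\PG(r(F)-1,t)$ containing the six given elements.

Moreover, $\Omega_F$ contains every line of $\Omega$ that it meets twice. Indeed, if $\gamma$ is on such a line, then $F''$ and a name for $\gamma$ lie in a flat of rank at most $23$. In a standard representation of that flat, the point determined by $\gamma$ is in the span of $F$, so $\gamma\in\Omega_F$.

It follows that $\Omega$ satisfies the axioms for a projective space, that its lines have $t+1$ points, and that its rank function agrees with $\rho$ on sets of size at most six. By the Veblen--Young Theorem, $\Omega\cong\PG(D-1,t)$ for some $D\ge 6$. It remains to show that $D\le m$.

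Let $n=|E(M)|$ and $\nu=\frac32t^{m-2}$, so $n\ge2\nu$. Each $w\in\Omega-E(M)$ is in the span of a line $A$ of $M$. Considering the planes of $M$ that contain $A$, we see that $E(M)$ is covered by at most $1+t\,\elem(M/A)\le\nu$ lines through $w$. By the Cauchy--Schwarz inequality, $w$ is collinear with at least $n^2/\nu-n\ge n^2/(2\nu)$ ordered pairs of distinct elements of $M$. Each pair is counted for at most $t-1$ points $w$. Since $n<\frac32t^{m-1}$ by (i),
\[
|\Omega|\le n+2\nu(t-1)<\tfrac32t^{m-1}+3(t-1)t^{m-2}\le t^m+t^{m-1}<[m+1]_t.
\]
Therefore $D\le m$.
\end{proof}

For the rest of this section, fix a prime power $q\ge3$ and an integer $m\ge24$. A matroid $M$ is {\em $m$-good} if $r(M)\ge m$ and every contraction $N$ with $m\le r(N)\le m+2$ has at least $q^{r(N)-1}$ points and has a $6$-representation over $\GF(q)$. A {\em model} of an $m$-good matroid $M$ is an $(r(M)-m+4)$-representation over $\GF(q)$. Both notions pass to contractions of rank at least $m$. We glue models by a method similar to that used for embeddings of geometric lattices by Kantor~\cite{kantor} and Percsy~\cite{percsy}.

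\begin{lemma}\label{rigid}
Let $\varphi:E(M)\to V$ be a model of an $m$-good matroid, and let $W$ be a subspace of $V$ of dimension at most $4$. A collineation $\sigma$ that fixes every point of $\varphi(E(M))$ outside $W$ is the identity.
\end{lemma}

\begin{proof}
Suppose that $r(M)=m$, and let $w$ be any point. At least $q^{m-1}-[4]_q-1>[m-1]_q+q$ points other than $w$ are fixed. So two lines through $w$ each contain two fixed points, and $w$ is fixed.

Suppose that $r(M)>m$. If $\varphi(x)\notin W$, then induction applied to $\varphi/x$ shows that $\sigma$ fixes every line through $\varphi(x)$. There are three non-collinear such points $\varphi(x)$, so $\sigma$ fixes every point.
\end{proof}

\begin{lemma}\label{glue}
Every $m$-good matroid has a model, and any two of its models are equivalent.
\end{lemma}

\begin{proof}
Let $M$ be $m$-good. We may assume that $M$ is simple, and we use induction on $r=r(M)$.

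\medskip
\noindent{\em The base case.} Suppose that $r\le m+2$. A model exists by definition; let $\varphi$ and $\varphi'$ be two models. A {\em secant} is a projective line spanned by the image of a line of $M$. The secants of $\varphi$ correspond bijectively to those of $\varphi'$, and this correspondence preserves coplanarity.

Let $w$ be a point in the space of $\varphi$. The secants through $w$ are not all in one plane, since $|E(M)|>[r-1]_q+[3]_q$. So the corresponding secants of $\varphi'$ meet pairwise and are not all in one plane. Hence they have a common point $\sigma(w)$. By symmetry $\sigma$ is a bijection, and it takes $\varphi(x)$ to $\varphi'(x)$ for each $x$.

Call the points of $\varphi(E(M))$ {\em real}. At most $[r-1]_q$ points are not real. If $z$ is real and the line $zw$ is not a secant, then this line has $q-1$ non-real points other than $w$. For a given $w$, this happens for at most $[r-1]_q/(q-1)<\frac14q^{r-1}$ points $z$. Now let $w_1,w_2,w_3$ lie on a line $\Lambda$. Since $\frac14q^{r-1}>[3]_q$, there are real points $z,z'$ off $\Lambda$, in different planes through $\Lambda$, such that all six lines $zw_i$ and $z'w_i$ are secants. The two corresponding triples of secants of $\varphi'$ span distinct planes, and both planes contain each $\sigma(w_i)$. So $\sigma$ preserves collinearity, and is a collineation.

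\medskip
Suppose now that $r\ge m+3$. We begin with a consequence of the induction hypothesis.

\medskip
\noindent{\em Claim. Let $N$ be $m$-good with $m+2\le r(N)\le r$, and let $e_1,e_2$ span a line $L$ of $N$. Let $\psi$ and $\psi'$ be maps from $E(N)$ to spaces of dimension $r(N)$, each taking $e_1,e_2$ to independent vectors, such that $\psi/e_i$ and $\psi'/e_i$ are models of $N/e_i$ for $i=1,2$. Then some collineation takes $\psi(y)$ to $\psi'(y)$ for all $y\in(E(N)-L)\cup\{e_1,e_2\}$.}

\medskip
By induction there are semilinear bijections $\sigma_i$ inducing equivalences from $\psi/e_i$ to $\psi'/e_i$. By Lemma~\ref{rigid}, they induce the same collineation on the quotient by both $e_1$ and $e_2$. So they have the same field automorphism and, after scaling $\sigma_2$, they induce the same semilinear map on that quotient. A vector space is the fibre product of its quotients by two independent vectors over its quotient by both. Hence one semilinear bijection induces both $\sigma_1$ and $\sigma_2$. It takes the point $\psi(e_i)$ to $\psi'(e_i)$. A point off the line through $\psi(e_1)$ and $\psi(e_2)$ is determined by its two projections, and the claim follows.

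\medskip
\noindent{\em Uniqueness.} Apply the claim to two models of $M$, once for each of two skew lines. The two collineations agree on the points of the first model outside a $4$-dimensional subspace. By Lemma~\ref{rigid} they are equal, so they give an equivalence.

\medskip
\noindent{\em Existence.} Let $e_1,e_2$ span a line $L$. For $i=1,2$, let $\psi_i$ be a model of $M/e_i$ in a space $V_i$, and put $\psi_i(e_i)=0$. By induction $\psi_1/e_2$ and $\psi_2/e_1$ are equivalent. After applying a field automorphism to $\psi_2$ and rescaling its vectors, we may identify the two quotient spaces linearly so that these maps are equal. Let $V$ be the fibre product of $V_1$ and $V_2$ over this common quotient, and let $\varphi=(\psi_1,\psi_2)$. Then $\dim V=r$ and $\varphi/e_i=\psi_i$. Let $\Lambda$ be the line through $\varphi(e_1)$ and $\varphi(e_2)$. We will correct $\varphi$ on $L$. In what follows, maps are said to {\em agree} at an element if their values span the same subspace.

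Let $x\in E(M)-L$. By induction and the claim, $M/x$ has a model $\varphi_x$ in $V/\langle\varphi(x)\rangle$ that agrees with $\varphi/x$ at $e_1$, at $e_2$, and outside $\cl(L\cup\{x\})$. Put $\varphi_x(x)=0$. If $\{e_1,e_2,x,x'\}$ is independent, then $\varphi_x/x'$ and $\varphi_{x'}/x$ are models of $M/\{x,x'\}$ in the same space, and they agree outside $\cl(L\cup\{x,x'\})$. They are equivalent by induction, so Lemma~\ref{rigid} shows that
\begin{equation}\label{agree}
\text{$\varphi_x/x'$ and $\varphi_{x'}/x$ agree everywhere.}
\end{equation}

For $y\in L$, the point $\varphi_x(y)$ is the image of a unique point $\theta_x(y)$ of $\Lambda$. By \eqref{agree}, $\theta_x(y)=\theta_{x'}(y)$ whenever $\{e_1,e_2,x,x'\}$ is independent. Any two choices of $x$ have a common such $x'$, so $\theta_x(y)$ does not depend on $x$. Redefine $\varphi(y)$ to be this point. Now $\varphi/x$ and $\varphi_x$ agree on $L$.

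Next let $y\in\cl(L\cup\{x\})-L$. Choose $x'$ so that $\varphi_x(x')$ is outside the span of $\varphi_x(e_1)$, $\varphi_x(e_2)$, $\varphi_x(y)$ and $(\varphi/x)(y)$. Then $y\notin\cl(L\cup\{x'\})$, so $\varphi_{x'}$ and $\varphi/x'$ agree at $y$. By \eqref{agree}, the vectors $\varphi_x(y)$ and $(\varphi/x)(y)$ have the same span modulo $\varphi_x(x')$. By the choice of $x'$, they have the same span.

Thus $\varphi/x$ is a model of $M/x$ for every $x\notin L$. Let $X\subseteq E(M)$ with $|X|\le r-m+4$. If there is some $x\in X-L$, then $\varphi/x$ shows that $X$ is independent if and only if its image is. If $X\subseteq L$, then the same conclusion follows from $\varphi/x$ for any $x\notin L$. So $\varphi$ is a model.
\end{proof}

\section{Excluding a very long line}

The two lemmas of this section remove the dependence on $\ell$ in Theorem~\ref{lines}. Here $q$ is the largest prime power not exceeding $\ell$, and asymptotic notation refers to $\ell\to\infty$. By the Prime Number Theorem, $q=(1-o(1))\ell$. The idea of making coplanar lines meet by contraction comes from Geelen and Kabell~\cite{gk}. We need the number of contractions to be independent of $\ell$.

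\begin{lemma}\label{longbase}
Let $\ell$ be sufficiently large. If $M\in\cU(\ell)$ has rank $r\in\{2000,2001,2002\}$ and $\elem(M)\ge q^{r-1}$, then $M$ has a $6$-representation over $\GF(q)$.
\end{lemma}

\begin{proof}
If $e$ is a non-loop of $N\in\cU(\ell)$, then $\elem(N/e)\ge(\elem(N)-1)/\ell$. Together with Theorem~\ref{crude}, this shows that every contraction of $M$ of rank $i\ge2$ has $(1+o(1))\ell^{i-1}$ points.

\medskip
\noindent{\em Claim. For each flat $F$ of rank $s$, where $4\le s\le345$, there is a set $C$, skew to $F$, such that $|C|\le4s$ and $\cl_{M/C}(F)$ simplifies to $\PG(s-1,t)$ for some prime power $t=(1-o(1))\ell$.}

\medskip
We contract elements one at a time, always outside the current closure of $F$. By averaging, some rank-$(s+1)$ flat containing $F$ has $(1-o(1))\ell^s$ points. After one contraction, therefore, $F$ spans a set $P_0$ of $(1-o(1))\ell^{s-1}$ points.

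Let $N$ be a contraction of $M$ of rank $i>s$ in which $F$ still has rank $s$, and let $A$ and $B$ be distinct coplanar lines in $\cl_N(F)$. As $z$ ranges over the $(1+o(1))\ell^{i-1}$ points outside $\cl_N(F)$, the pair $(\cl_N(A\cup\{z\}),\cl_N(B\cup\{z\}))$ takes at most $\ell^2\elem(N/(A\cup B))=O(\ell^{i-2})$ values. If distinct points $z$ and $z'$ give the same pair, then the closures of $A$ and $B$ meet at $z'$ in $N/z$. So all but a proportion $O(1/\ell)$ of the choices of $z$ make $A$ and $B$ meet.

There are $O(\ell^{4s-4})$ pairs of lines of $P_0$. By averaging, $4s-3$ further contractions suffice to make all the coplanar pairs meet. Let $P_1\supseteq P_0$ be the set of points now spanned by $F$. We have contracted fewer than $4s$ elements, so the rank still exceeds $s$.

Suppose that $P_1$ has two disjoint coplanar lines. Then one more contraction produces a point $w\notin P_1$ spanned by $F$. The $O(\ell^{s-2})$ lines through $w$ in the closure of $F$ cover $P_0$, and each has at most $\ell+1$ points. So two of them each contain two points of $P_0$. These two lines meet in $P_1$, whence $w\in P_1$, a contradiction. Thus any two coplanar lines of $P_1$ meet.

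Each point of $P_1$ is on only $O(\ell^{s-2})$ lines of $P_1$. So for distinct $x,y\in P_1$ there is a point $z$ off the line $xy$ such that $xz$ and $yz$ have third points $x'$ and $y'$. The line $x'y'$ meets $xy$ in a third point. By the Veblen--Young Theorem, the points and lines of $P_1$ are those of some $\PG(D-1,t)$, and $D\ge s$ since flats are subspaces. Counting along the at most $[s-1]_\ell$ lines through a point gives $t=(1-o(1))\ell$. Then $|P_1|\le[s]_\ell$ gives $D=s$. Hence the flats are exactly the subspaces, proving the claim.

\medskip
Apply the claim to one rank-$23$ flat $F_0$, obtaining $C_0$ and $t\le q$. If $G$ is a flat of rank at most $230$, then the claim shows that $\cl(G\cup F_0\cup C_0)$ is representable over a field of order $t'=(1-o(1))\ell$. This flat has a $\PG(22,t)$-minor, so $t'$ is a power of $t$, and hence $t'=t$. Thus all flats of rank at most $230$ are $\GF(t)$-representable. In the same way, the claim must yield the order $t$ for every rank-$23$ flat.

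Now Lemma~\ref{coordinates} applies with $h=115$, condition (i) following from Theorem~\ref{crude}. So $M$ has a $6$-representation over $\GF(t)$. Finally, $q^{r-1}\le\elem(M)\le[r]_t<(t+1)^{r-1}$, so $t=q$.
\end{proof}

\begin{lemma}\label{longstep}
Let $\ell$ be sufficiently large. If $M\in\cU(\ell)$ has rank $r\ge2000$ and $\elem(M)\ge q^{r-1}$, then every line of $M$ has at most $q+1$ points.
\end{lemma}

\begin{proof}
Let $M$ be a simple counterexample of minimum rank, and let $L$ be a line with at least $q+2$ points. By Lemma~\ref{longbase}, $r>2000$. For $x\notin L$, minimality gives $\elem(M/x)<q^{r-2}$, so $x$ is also on a line with at least $q+2$ points. Repeating the argument with this second line, we see that all points but at most one lie on fewer than $q^{r-2}$ lines.

Let $F$ be a flat of rank at most $1999$, so $|F|\le[1999]_\ell\le3q^{1998}$. For all but at most one $x\in F$, the Cauchy--Schwarz inequality shows that the average of $|\cl(\{x,z\})|-1$ over $z\notin F$ is at least
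\[
\frac{q^{r-1}-|F|}{q^{r-2}}\ge q-\frac3q.
\]
For fixed $z\notin F$, the lines $\cl(\{x,z\})$ with $x\in F$ meet only in $z$. Hence some $z\notin F$ satisfies $|\cl(F\cup\{z\})|-1\ge(|F|-1)(q-3/q)$. Starting from $L$, we obtain a rank-$2000$ flat containing $L$ with more than $(q+1)(q-3/q)^{1998}\ge q^{1999}$ points. This contradicts Lemma~\ref{longbase}.
\end{proof}

\section{The main results}

We first prove the structure theorem. Its conclusion remains true when $c$ is increased.

\begin{proof}[Proof of Theorem~\ref{structure}]
If $q=2$, then $U_{a+1,b}$ is ternary, so it is $U_{2,4}$ and $M$ is binary. Assume that $q\ge3$. Let $h=23+[23]_q+a$, and let $n=n(2h)$ be given by Lemma~\ref{local}. By Corollary~\ref{getpg}, there is an integer $m_0\ge2$ such that every rank-$i$ matroid in $\cU(a,b)$ with $i\ge m_0$ and $\tau_a\ge q^{i-2a}$ has a $\PG(n+a-1,q)$-minor. Let $m=m_0+h$ and $j=r-k$.

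Suppose first that $M$ is round, that $j\ge m+1$, and that $\tau_k(M)\ge q^j$. We show, by downward induction on the rank, that every contraction $N$ with $m_0\le r(N)\le j+1$ has at least $q^{r(N)-1}$ points and has a $\PG(n-1,q)$-minor.

If $N=M/C$ has rank $j+1$, then $r_M(C)=k-1$, and \eqref{lift} gives $\elem(N)\ge q^j$. Let $C'\subseteq C$ have rank $k-a$. Then $M/C'$ has rank $j+a$ and $\tau_a(M/C')\ge q^j$, so it has a $\PG(n+a-1,q)$-minor. By \eqref{survive}, $N$ has a $\PG(n-1,q)$-minor.

Now suppose that the assertion holds for a contraction $N$ of rank $i+1>m_0$, and let $e$ be a non-loop of $N$. By Lemma~\ref{local}, the flats of $N$ of rank at most $a+1$ are $\GF(q)$-representable. Therefore
\[
\elem(N/e)\ge\left\lceil\frac{q^i-1}{q}\right\rceil=q^{i-1}
\quad\text{and}\quad
\tau_a(N/e)\ge\frac{q^{i-1}}{[a]_q}\ge q^{i-2a}.
\]
So the assertion holds for $N/e$.

Let $N$ be a contraction with $m\le r(N)\le m+2$. We check the hypotheses of Lemma~\ref{coordinates} with $t=q$. Lemma~\ref{local} gives (ii). Applied to $N/F$, it gives the inequality in (i) for every flat $F$ of rank at most $h$.

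For (iii), let $F$ have rank $23$ and start with $C=\emptyset$. While $\cl_{N/C}(F)$ has fewer than $[23]_q$ points, apply Lemma~\ref{secant} to $G=\cl_N(F\cup C)$ and represent the resulting flat $G'$ over $\GF(q)$. Choose a point $w$ in the span of $F$ whose projection from $C$ is not that of an element. It is collinear with two distinct points $z,z'$ of $G'-G$. After adding $z$ to $C$, the element $z'$ is a new point in the closure of $F$. There are fewer than $[23]_q$ steps, so $r(F\cup C)\le h$ throughout, and (iii) holds.

Thus $M$ is $m$-good, and Lemma~\ref{glue} gives an $(r-m+4)$-representation. We also note that, by \eqref{lift} and Lemma~\ref{local} applied to a contraction of rank $j+1$,
\begin{equation}\label{roundbound}
\tau_k(M)\le[j+1]_q<\tfrac32q^j.
\end{equation}

We now remove the assumption of roundness. Let $B=\binom{b-1}{a}$, and choose $c\ge m+1$ with $(3/2)^c>B^m$. Suppose that $j\ge c$ and $\tau_k(M)\ge q^j$. Choose $i\in\{0,\dots,j\}$ maximum such that the restriction $N$ of $M$ to some flat of rank $r-i$ has $\tau_k(N)\ge q^j/2^i$. Then $\tau_k(N)\ge(3/2)^j>B^m$, so $i<j$, and $N$ is round by maximality. By \eqref{lift} and Theorem~\ref{crude}, $\tau_k(N)\le B^{j-i}$, so $j-i\ge m+1$. Applying \eqref{roundbound} to $N$ gives $(q/2)^i<3/2$. Hence $i=0$ and $M$ is round, as required.

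Finally, suppose that $a=1$ and that $\ell=b-2$ is large enough for Lemmas~\ref{longbase} and~\ref{longstep}. Then $c=2001$ suffices. Indeed, every contraction of rank $j+1$ has at least $q^j$ points, by \eqref{lift}. By Lemma~\ref{longstep} and downward induction, every contraction of rank $i$, where $2000\le i\le j+1$, has at least $q^{i-1}$ points. By Lemma~\ref{longbase}, $M$ is $2000$-good, and Lemma~\ref{glue} applies. Only finitely many values of $\ell$ remain, so one value of $c$ serves for all $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform} for admissible pairs]
Take $c$ from Theorem~\ref{structure}. We may assume that $\tau_k(M)\ge q^{r-k}$, so $M$ has a $(k+1)$-representation over $\GF(q)$. The preimage of a $k$-dimensional subspace has rank at most $k$ in $M$. Now \eqref{bound} follows from Lemma~\ref{pgcover}.
\end{proof}

The converse is Lemma~\ref{converse} below. The next proof uses the admissibility of $(1,\ell+2)$, which is also shown in Section~\ref{adm}.

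\begin{proof}[Proof of Theorem~\ref{lines}]
The first assertion follows from the preceding proof and the last sentence of Theorem~\ref{structure}. For the second, fix $\ell$. By Lemma~\ref{pgcover} we may assume that $q\ge3$. The case $k=r$ is trivial, and otherwise the right side of \eqref{bound} is at least $q^{r-k}+1$. So it suffices to prove, for each fixed $j\ge0$, that
\begin{equation}\label{corank}
\tau_{r(M)-j}(M)\le q^j+1
\end{equation}
for all $M\in\cU(\ell)$ of sufficiently large rank.

This is clear for $j=0$; let $j\ge1$ and use induction. If $M$ has large rank and is a union of two hyperplanes, then $\tau_{r(M)-j}(M)\le2(q^{j-1}+1)\le q^j+1$. So suppose that there are round counterexamples of unbounded rank, and let $\cM$ be the class of their minors. By \eqref{lift}, every contraction of a counterexample is again a counterexample, provided that its rank exceeds $j$.

Suppose that the projective geometries in $\cM$ have bounded rank. By Theorem~\ref{clique}(i), there are counterexamples $N\in\cM$ of arbitrarily large rank spanned by the cycle matroid of a complete graph. Take $D$, $N'$ and $B$ as in Theorem~\ref{clique}(ii), and let $B_1,B_2,B_3$ be disjoint subsets of $B$ of size $j+D$. The three sets $\cl_{N'}(B-B_i)$ cover $E(N)$, and have rank at most $r(N)-j$ in $N$. This is a contradiction.

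So Theorem~\ref{projection} applies, giving $t$ and $s$. Every member of $\cM$ is a spanning restriction of a contraction of a round counterexample. Hence there are counterexamples $N$ of arbitrarily large rank that are $s$-element projections of the projective geometry of a space $V$ over $\GF(t)$. Let $d=2(s+j)+2$. Give each subspace $X$ of $V$ the colour $\min(d,r(N)-r_N(X))$, and take $W$ as in Theorem~\ref{ramsey}.

The rank in $N/W$ of a subspace of $V/W$ depends only on its dimension $i$. As a function of $i$ it has increments $0$ or $1$, and it is concave by submodularity. So it equals $\min(i,d-u)$ for some $u$ with $0\le u\le s$. In other words, $N/W$ simplifies to the truncation of $\PG(d-1,t)$ to rank $d-u$. Contracting to rank $2$ gives a line with $[u+2]_t$ points. Thus $t^{u+1}\le\ell$, and so $t^{u+1}\le q$. By Lemma~\ref{pgcover},
\[
\tau_{d-u-j}(N/W)\le t^{u+j}+1\le q^j+1.
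\]
So $N/W$ satisfies \eqref{corank}, a contradiction.
\end{proof}

\section{Admissible pairs}\label{adm}

Let $q=q(a,b)$, and let a bar denote conjugation in $\GF(q^2)$ over $\GF(q)$. A subspace of $\GF(q^2)^n$ has a basis over $\GF(q)$ exactly when it equals its conjugate. So a subspace $Z$ has a basis with all but at most one vector over $\GF(q)$ if and only if $\dim(Z\cap\bar Z)\ge\dim Z-1$, or equivalently
\begin{equation}\label{rational}
\dim(Z+\bar Z)\le\dim Z+1.
\end{equation}
This condition is preserved by deleting coordinates and by taking orthogonal complements. Hence the matroids with a $\GF(q^2)$-representation whose row space satisfies \eqref{rational} form a class that is closed under minors and duality. The pair $(a,b)$ is admissible exactly when $U_{a+1,b}$ is in this class.

\begin{proof}[Proof of Theorem~\ref{admissible}]
Some power of $2$ lies in $(q,2q]$, and $U_{a+1,b}$ is representable over the field of that order. If $a=1$, this gives $b\le2q+1\le q^2+1$, and we choose the columns from $(0,1)$ and the vectors $(1,y)$ with $y\in\GF(q^2)$.

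If $a=2$, it gives $b\le2q+2$. For odd $q$, let $\nu$ be a non-square in $\GF(q)$. The conic $y^2=x_1^2-\nu x_2^2$ in $\PG(2,q^2)$ has $2q+2$ points $(x_1,x_2,y)$ with $x_1,x_2\in\GF(q)$. For even $q$, the conic $y^2+x_1y=x_2^2$ has $2q+1$ such points, and we add its nucleus $(0,1,0)$. In both cases no three of the points are collinear. The case $b\le a+4$ follows from the case $a\le2$ by duality.

Now suppose that $p+2\le b\le p+1+2\sqrt p$ for a prime $p$. Ball~\cite{ball} proved that, over any prime field $\GF(p')$, a representable uniform matroid of rank and corank at least $2$ has at most $p'+1$ elements. So $q\ge p$. If $q\le4$, then $U_{a+1,b}$ is $\GF(5)$-representable, so $b\le6$ and an earlier case applies. Assume that $q\ge5$.

We use a Goppa code on an elliptic curve; non-rational points are used in a related way in~\cite{chhz}. For each integer $u$ coprime to $q$ with $|u|\le2\sqrt q$, there is an elliptic curve over $\GF(q)$ with $q+1+u$ rational points~\cite{waterhouse}. We can take $u=\lfloor2\sqrt q\rfloor$ if $q=p$, and $u\ge\lfloor2\sqrt q\rfloor-1$ in any case. So there is such a curve with at least $b$ rational points $P_1,\dots,P_b$. Let $O$ be its origin. The curve has $(q+1+u)(q+1-u)$ points over $\GF(q^2)$. Since $q+1-u>1$, one of these points, $Q$, is not defined over $\GF(q)$.

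By the Riemann--Roch Theorem, the space $\mathcal L(aO)$ has a basis $f_1,\dots,f_a$ defined over $\GF(q)$, and this extends to a basis $f_1,\dots,f_{a+1}$ of $\mathcal L(aO+Q)$ over $\GF(q^2)$. Evaluate these functions at $P_1,\dots,P_b$. (If $P_i=O$, first multiply by the $a$th power of a local parameter defined over $\GF(q)$.) The first $a$ rows of the resulting matrix have entries in $\GF(q)$. If $a+1$ columns were dependent, then the sum of the corresponding points would be linearly equivalent to $aO+Q$. Then $Q$ would be a sum of $\GF(q)$-rational points in the group law, which is false. So the matrix represents $U_{a+1,b}$.
\end{proof}

The following lemma completes the proof of Theorem~\ref{uniform}.

\begin{lemma}\label{converse}
If $(a,b)$ is not admissible, then for every sufficiently large $r$ there is a rank-$r$ matroid $M\in\cU(a,b)$ with $\tau_a(M)>\big\lceil\frac{q^r-1}{q^a-1}\big\rceil$.
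\end{lemma}

\begin{proof}
By Theorem~\ref{admissible}, $a\ge3$. Let $M$ be the restriction of $\PG(r-1,q^2)$ to the points having a representative in $\GF(q)^{r-1}\times\GF(q^2)$. It has a representation satisfying \eqref{rational}, so $M\in\cU(a,b)$. Apart from $e=(0,\dots,0,1)$, it has $q^2[r-1]_q$ points. A rank-$a$ flat contains at most $q^2[a-1]_q$ of these if it contains $e$, and at most $[a]_q\le q^2[a-1]_q$ otherwise. Hence $\tau_a(M)\ge\frac{q^{r-1}-1}{q^{a-1}-1}$, which exceeds $\big\lceil\frac{q^r-1}{q^a-1}\big\rceil$ for large $r$.
\end{proof}

Finally, the last sentence of Theorem~\ref{lines} does not extend to all admissible pairs. The pair $(3,33)$ is admissible, and $q(3,33)=31$. For $r\ge4$, let $M$ be the truncation of $\PG(r+4,2)$ to rank $r$. A $U_{4,33}$-minor of $M$ would give $33$ vectors in $\GF(2)^9$, any four of them independent. Their $528$ pairwise sums would be distinct, which is impossible. So $M\in\cU(3,33)$. Each hyperplane contains less than $1/64$ of the points of $M$, so $\tau_{r-1}(M)>64$, while the right side of \eqref{bound} is $32$.

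\end{document}
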